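# Exact Laws for the Urban Perimeter in Correlated Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact asymptotic laws for the correlated gradient percolation model of urban growth, for all sufficiently small values of the correlation exponent $\alpha$. We obtain the width of the urban perimeter and, with explicit amplitudes, its longest protrusion, its deepest inlet, and the size of the largest outlying town. The shape and the area $A$ of the central city have Gaussian fluctuations with an explicit covariance, and its growth rate fluctuates as $A^{-\alpha/4}$. The derivations are rigorous and use no scaling hypothesis.

## I. INTRODUCTION

Classical urban geography describes a city by a density that falls off smoothly from its center [1]. Makse, Andrade, Batty, Havlin and Stanley [2,3] combined such a profile, $e^{-\lambda r}$, with correlations decaying as $r^{-\alpha}$. They obtained a central city with an irregular perimeter, surrounded by towns, and found the best agreement with real cities as $\alpha\to0$. Their description of the perimeter rests on the scaling relation $\sigma_f\sim\lambda^{-\nu/(1+\nu)}$ for its width, with the connectedness exponent $\nu(\alpha)$ taken from simulations.

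In this paper we replace that description by limit theorems for the same lattice model. There is an absolute constant $\alpha_0>0$ such that, for $0<\alpha<\alpha_0$ and $\lambda\to0$:

*(i)* the perimeter has local width of order $\lambda^{-2/(2+\alpha)}$ [Eq. (10)];

*(ii)* its extreme excursions, outward and inward, are asymptotic to an explicit multiple of $[\lambda^{-2}\ln(1/\lambda)]^{1/(2+\alpha)}$ [Eq. (11)], and the largest town beyond a given distance obeys a similar law [Eq. (17)];

*(iii)* the large-scale shape and the area of the city are Gaussian, with a covariance known in closed form [Eqs. (18)–(20)];

*(iv)* the growth rate of a city of area $A$ has Gaussian fluctuations of size $A^{-\alpha/4}$ [Eq. (25)].

## II. THE UNCORRELATED AND HOMOGENEOUS MODELS

Gradient percolation was introduced by Sapoval, Rosso and Gouyet [4]. For independent sites on the triangular lattice, Nolin proved that the width is $\lambda^{-4/7+o(1)}$ [5], and Garban, Pete and Schramm constructed the scaling limit [6]. These results use independence and conformal invariance, and neither is available here.

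For correlated sites without a gradient, Weinrib and Halperin predicted $\nu=2/\alpha$ when $\alpha<3/2$ [7]. Muirhead and Severo proved $\nu\ge2/\alpha$ for smooth planar fields with $\alpha\le1$. At a fixed subcritical level they also found the exact cost of a long connection and the diameter of the largest cluster [8], extending work on the free field [9]; for disconnection see Ref. [10]. Muirhead proved sharpness of the transition by a multiscale exploration [11], using a differential inequality of Dewan and Muirhead [12].

The perimeter of a city lies where the level tends to its critical value, so estimates at a fixed level do not apply to it. To our knowledge no rigorous law for it has been published in the correlated model. We combine the method of Refs. [11,12], in Sec. III, with a near-critical version of the capacity method of Refs. [8,9], in Sec. IV. The shape requires a further argument, given in Sec. V.

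## III. CORRELATED PERCOLATION MODEL

Let $\eta$ be the centered Gaussian field on $\mathbb Z^2$ with covariance

$$C(x)=(1+|x|^2)^{-\alpha/2}.\tag{1}$$

With $\Phi$ the normal distribution function, the site $x$ is occupied when

$$\eta(x)+u(|x|)\ge0,\qquad u(r)=\Phi^{-1}(e^{-\lambda r}).\tag{2}$$

Up to the sign of $\eta$, this is the rule of Ref. [3]. For any other field $f$, occupied means $f\ge0$.

An *open path* is a nearest-neighbor path of occupied sites. A *dual path* runs on the dual lattice and crosses only bonds with a vacant end. The *city* is the cluster of the origin. Let $D$ be the union of the unit squares centered at its sites and at the sites it cuts off from infinity. The external perimeter $\partial D$ is a dual circuit, and each bond it crosses has one end in the city.

Positive constants $c,K$ may change from line to line, and may depend on $\alpha\le1$ unless called absolute. We use three standard results.

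*(i)* A Gaussian field with nonnegative covariance is positively associated [13].

*(ii)* For each $\rho\ge1$ there is a homeomorphism $\psi_\rho$ of $[0,1]$ such that, in any positively associated bond model with the symmetries of $\mathbb Z^2$, $P_{\rm long}\ge\psi_\rho(P_{\rm short})$. These are the probabilities of crossing a rectangle of aspect ratio $\rho$ in its long and short directions [14]. This applies both to open and to dual paths.

*(iii)* If a randomized algorithm decides an event of probability $P$ by reading independent variables, then

$$P(1-P)\le\sum_i\delta_i\langle q_i(1-q_i)\rangle .\tag{3}$$

Here $\delta_i$ is the probability of reading variable $i$, and $q_i$ is the probability of the event given all the other variables [12,15].

### A. Decomposition into scales

Let $\psi\ge0$ be smooth, radial, and positive exactly in the disc of radius $1/2$. Put $\Psi=\psi*\psi$ and $k_a=\int_0^1\Psi(v)v^{a-1}dv\ge c\,2^{-a}/a$. Since $\int_0^\infty\Psi(r/v)v^{-a-1}dv=k_ar^{-a}$, expanding Eq. (1) gives, for $|x|\ge3$,

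$$C(x)=\int_{|x|}^\infty\Psi(|x|/v)\,m(v)\,dv,\qquad m(v)=\sum_{j\ge0}\binom{-\alpha/2}{j}\frac{v^{-\alpha-2j-1}}{k_{\alpha+2j}} .\tag{4}$$

Beyond some $v_1\ge 3$, $m(v)$ is within a factor $2$ of $v^{-\alpha-1}/k_\alpha$. For $s\ge v_1$, let $C_{>s}$ be this integral taken over $v>s$, and let $C_{\le s}=C-C_{>s}$. Then $C_{\le s}$ vanishes for $|x|\ge s$. It is nonnegative for large $s$, because $m>0$ beyond $v_1$ and $C_{>s}\to0$.

The lattice Fourier transform $\hat C_{\le s}$ is continuous and increases with $s$. Its limit is the spectral density of $C$, which is infinite at zero and continuous elsewhere. This density is bounded below by a positive constant, since

$$C(x)=\Gamma(\alpha/2)^{-1}\int_0^\infty v^{\alpha/2-1}e^{-v}e^{-v|x|^2}dv$$

is a mixture of Gaussians. By compactness, $\hat C_{\le s_0}>2\epsilon$ for some $s_0$ and $\epsilon>0$.

Truncating the Fourier series of $(\hat C_{\le s_0}-2\epsilon)^{1/2}$ gives $C_{\le s_0}=k*k+2\epsilon\delta_0+e$, with $k,e$ even and finitely supported and $\sum|e|<\epsilon$ (compare Ref. [16]). The kernel $\epsilon\delta_0+e$ is diagonally dominant, so it is the covariance of a sum of independent variables attached to one or two sites each. Hence $C_{\le s_0}$ is the covariance of a sum $\eta_{\le s_0}$ of independent terms of bounded support, including an independent noise at every site. With $\mathcal W$ an independent white noise, we can take

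$$\eta(x)=\eta_{\le s_0}(x)+\int_{v>s_0}\int_{\mathbb R^2}\frac{\sqrt{m(v)}}{v}\,\psi\Big(\frac{x-y}{v}\Big)\,\mathcal W(dy,dv).\tag{5}$$

Restricting $v$ defines $\eta_{\le s}$, $\eta_{>s}$ and the bands $\eta_{(s,s']}$. Cutoffs are always large and are rounded to powers of two. The following properties follow from Eq. (5).

*(a)* The field $\eta_{\le s}$ has range $s$, has the lattice symmetries, and is positively associated. Cutting the noise into dyadic layers and squares writes it as a sum of independent *pieces*. A piece of scale $r\le s$ lives in a box of side $Kr$ and has variance at most $Kr^{-\alpha}$. Each site lies in at most $K$ boxes of each scale.

*(b)* The field $\eta_{>s}$ is smooth on $\mathbb R^2$, and $C_{>s}(x)\le\min(|x|^{-\alpha},Ks^{-\alpha})$. The maxima of $s^{\alpha/2}|\eta_{>s}|$ and $s^{1+\alpha/2}|\nabla\eta_{>s}|$ over a disc of radius $s$ exceed $M$ with probability at most $Ke^{-cM^2}$. The same holds for bands. For $k_\alpha^{1/2}\eta_{(s,4s]}$ the constants are absolute.

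*(c)* Translate $\mathcal W$ by a suitable constant on $\{|y-z|\le(M+1)s,\ s/2<v\le s\}$. This adds to the field a function $h\ge0$, with $h\ge Mk_\alpha^{-1/2}s^{-\alpha/2}$ within distance $Ms$ of $z$. The $L^2$ norm $\|h\|$ of the translation is bounded by an absolute function of $M$. By the Cameron–Martin formula and the Schwarz inequality, an event of probability $P$ after adding $\pm h$ has probability at least $P^2e^{-\|h\|^2}$ before.

### B. Two arms

There is an absolute $\kappa\in(0,1/2]$ such that, for the field $\eta_{\le N}+u$ with any constant $u$, and for $1\le r\le d\le N$,

$$P(\text{an open and a dual path both join a box of side }r\text{ to distance }d)\le K(r/d)^\kappa .\tag{6}$$

To prove this, take the $n\ge\log_4(d/r)-K$ large annuli $4^j\le|x|_\infty\le2\cdot4^j$ between these scales. In annulus $j$, split the field into the fine part $\eta_{\le4^{j-1}}$ and the layers $\eta_{(4^{k-1},4^k]}$, $k\ge j$, truncated at $N$. Condition on each layer $k$ in the box $|x|_\infty\le2\cdot4^k$. The fine parts in their annuli are uncorrelated with each other and with these data, so they remain independent with unchanged laws.

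Let $Z_k$ be the maximal gradient of layer $k$ in its box, multiplied by $k_\alpha^{1/2}4^{k(1+\alpha/2)}$. The $Z_k$ are independent, and $\langle e^{Z_k}\rangle\le K_1$ with $K_1$ absolute. In annulus $j$, the sum of the layers differs from its value at the origin by at most

$$3k_\alpha^{-1/2}4^{-j\alpha/2}M_j,\qquad M_j=\sum_{k\ge j}4^{j-k}Z_k .$$

The sum $\frac34\sum_jM_j$ is a combination of the $Z_k$ with weights at most $1$ and total weight $n$. Its exponential moment is therefore at most $K_1^n$. So for an absolute $M$, at least half of the $M_j$ are below $M$, except with probability $e^{-n}$.

Consider such an annulus, and first replace the sum of the layers by its value at the origin. By duality, either open or dual paths cross a square with probability at least $1/2$. By (ii) and positive association, the annulus then contains a circuit of that type with an absolute positive probability. By (c), this remains true when the layers are restored, since the factor $k_\alpha^{-1/2}$ is the same in the error and in the shift.

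Either circuit blocks one of the two paths. The probability in Eq. (6) is thus at most $e^{-n}+(1-c)^{n/2}$, with $c$ absolute, which proves the claim.

From now on, $\alpha<\alpha_0\equiv\min(2\kappa,1/4)$.

### C. Connectedness length

Our main tool is the following form of the upper bound on the connectedness length predicted in Ref. [7]. There are constants $u_c$ and $K_0$ such that, for the field $\eta_{\le s}+u_c+K_0s^{-\alpha/2}$,

$$P(\text{a dual path of diameter}\ge d\text{ meets a given box of side }s)\le Ke^{-cd/s}.\tag{7}$$

The same bound holds for open paths in $\eta_{\le s}+u_c-K_0s^{-\alpha/2}$.

We work on a torus, as in Ref. [17], and explore interfaces, as in Ref. [18]. Build $\eta_{\le s}$ from its pieces on the torus of side $100s$. Let $P(u)$ be the probability that $\eta_{\le s}+u$ has a noncontractible open circuit.

Choose a horizontal and a vertical lattice circle uniformly at random. Examine their bonds, and follow every loop separating a cluster from a dual cluster that meets them. To examine a site, read all pieces whose boxes contain it. This decides the event. Indeed, each remaining loop bounds a disc in the complement of the two circles, and erasing such loops does not affect the existence of a noncontractible circuit.

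A loop has an open path on one side and a dual path on the other. Equation (6), averaged over the two circles, therefore gives $\delta_i\le K(r/s)^\kappa$ for a piece of scale $r$.

Changing the standard Gaussian coordinates of such a piece by a vector of length $\epsilon$ changes the field by at most $K\epsilon r^{-\alpha/2}$, and only inside its box. As in Refs. [11,12], the Gaussian isoperimetric inequality then gives $\langle q_i(1-q_i)\rangle\le Kr^{-\alpha/2}\partial_iP$, where $\partial_i$ is the derivative with respect to the level in that box. The $\partial_iP$ of one scale sum to at most $KP'(u)$. Since $\kappa>\alpha/2$, Eq. (3) becomes

$$P(1-P)\le K\sum_{r\le s\ \rm dyadic}(r/s)^\kappa r^{-\alpha/2}P'\le Ks^{-\alpha/2}P' .$$

Define $u_s$ by $P(u_s)=1/2$. At level $u_s+K_0s^{-\alpha/2}$ there is a noncontractible open circuit with probability at least $1-e^{-cK_0}$. It crosses, in the short direction, one of 400 fixed rectangles of size $10s\times30s$, and in each of these the field has its planar law. By positive association, each is crossed with probability at least $1-e^{-cK_0/400}$.

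By (ii), the probability of a long crossing, and hence of a circuit around a box of side $10s$, tends to $1$ as $K_0\to\infty$, uniformly in $s$. The field has range $s$, so Peierls' argument gives Eq. (7) with $u_s$ in place of $u_c$. The other half follows in the same way, because there is a noncontractible dual circuit whenever there is no open one.

Finally, $\eta_{(s,2s]}=O(s^{-\alpha/2})$ in probability on a square whose side is a large fixed multiple of $s$. Comparing the crossing probabilities of that square gives $|u_{2s}-u_s|\le Ks^{-\alpha/2}$. Thus $u_s$ converges to a limit $u_c$, with $|u_s-u_c|\le Ks^{-\alpha/2}$, and Eq. (7) follows.

A consequence is that for $1\le d\le N\le\infty$, in the field $\eta_{\le N}+u_c+Md^{-\alpha/2}$,

$$P(\text{a dual path of diameter}\ge d\text{ meets a given box of side }d)\le Ke^{-cM},\tag{8}$$

and likewise for open paths with $-M$. To see this, take $s\approx dM^{-1/\alpha}$, so that $Md^{-\alpha/2}\approx M^{1/2}s^{-\alpha/2}$. Apply Eq. (7) to $\eta_{\le s}$ and (b) to the rest of the field, in $O(M^{2/\alpha})$ boxes. If this $s$ is below a fixed constant, use a union bound over single sites instead. Equation (8) also identifies $p_c=\Phi(u_c)$ as the percolation threshold of the model without gradient.

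## IV. STATICS

The critical radius, the slope of the level there, and the associated scales are

$$r_f=\frac{\ln(1/p_c)}{\lambda},\qquad g=\frac{\lambda p_c}{\Phi'(u_c)},\qquad \sigma=g^{-2/(2+\alpha)},\qquad Q=\frac{r_f}{\sigma},\qquad\Lambda=\ln Q .\tag{9}$$

Thus $g\sigma=\sigma^{-\alpha/2}$, and $Q$ is proportional to $\lambda^{-\alpha/(2+\alpha)}$. We call $t(z)=|z|-r_f$ the *height* of $z$. Near the critical circle, $u=u_c-gt+O(t^2/r_f^2)$.

Let $r_f+H(\theta)$ be the total length of the part of the ray in direction $\theta$ that lies in $D$. We show that, uniformly in $\theta$,

$$c\sigma^2\le{\rm Var}\,H(\theta)\le\langle H(\theta)^2\rangle\le K\sigma^2 .\tag{10}$$

This is the scaling relation of Ref. [3] with $\nu=2/\alpha$, for a width that weights directions, rather than perimeter sites, equally.

Much more can be said about the largest and smallest distances $r_{\max}$, $r_{\min}$ from the origin to $\partial D$. In probability,

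$$\frac{r_{\max}-r_f}{L_*}\to1,\qquad\frac{r_f-r_{\min}}{L_*}\to1,\qquad L_*=\sigma\left(\frac{\Lambda}{I_\alpha}\right)^{1/(2+\alpha)},\tag{11}$$

where

$$I_\alpha=\frac{(2\alpha)^\alpha\,c_\alpha}{(2+\alpha)(1+\alpha)^{1+\alpha}},\qquad c_\alpha=\frac1\pi B\Big(\frac{1+\alpha}2,\frac{1+\alpha}2\Big)\cos\frac{\pi\alpha}2 .\tag{12}$$

Here $B$ is the beta function and $c_\alpha$ is the Riesz capacity of the unit segment [8,19]. Below, *negligible* means smaller than every power of $\lambda$.

### A. Width

Put $W=\sigma\Lambda^2$, and let $\mathcal G$ be the event that $\partial D$ lies in the band $|t|<W$. Apply Eq. (8) with $d=\sigma$ and $M=c\Lambda^2$. Up to a negligible probability, no open path of diameter at least $\sigma$ meets the circle $t=W/2$, and no such dual path meets the disc $t\le-W/2$.

Since $u\ge u_c+1$ near the origin, Eq. (8) also excludes dual circuits around the origin with diameter between $\Lambda^{4/\alpha}$ and $\sigma$. A smaller circuit requires a vacant site within $2\Lambda^{4/\alpha}$ of the origin, which has probability at most $\lambda\Lambda^K$. Hence $P(\mathcal G^c)\le\lambda^{1/2}$ for small $\lambda$.

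Occupied sites beyond radius $\Lambda^2/\lambda$ contribute negligibly to all moments. So $\mathcal G^c$ contributes at most $\lambda^{1/2-k}\Lambda^K$ to $\langle|H|^k\rangle$ for $k=1,2$, which is below all the error terms that follow.

On $\mathcal G$, Eq. (8) shows that $\partial D$ meets a given ray at $|t|\ge k\sigma$ with probability at most $Ke^{-ck}$. This is the upper bound in Eq. (10).

For the lower bound, fix a large $M$. Use (c) to add a function $h\ge0$ that exceeds $3Mg\sigma$ within $10M\sigma$ of the point where the ray meets the critical circle. By Eq. (8), with probability at least $1/2$ no dual path of diameter at least $\sigma$ meets the ray between heights $-W$ and $M\sigma$. Without the shift this event has probability at least $c$, and on $\mathcal G$ it forces $H\ge M\sigma$. Using $-h$ and open paths gives $P(H\le-M\sigma)\ge c$. This proves Eq. (10).

### B. The cheapest protrusion

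A protrusion requires the field to exceed a linear profile along a radial segment. The relevant weight on the segment is the probability measure

$$d\mu\propto(1+v)(1-v^2)^{(\alpha-1)/2}dv,\qquad\tau=\frac{1+\alpha v}{1+\alpha},\qquad -1\le v\le1,$$

regarded as a measure in $\tau\in[0,1]$. Its density is square integrable, and its mean is $\bar\tau=2/(2+\alpha)$.

For $|v|\le1$ one has the classical identity [19]

$$\int_{-1}^1|v-v'|^{-\alpha}(1-v'^2)^{(\alpha-1)/2}dv'=\frac{\pi}{\cos(\pi\alpha/2)} .$$

Inserting a factor $v-v'$ gives an odd function whose derivative is $1-\alpha$ times this constant. Inserting $v'$ therefore multiplies the constant by $\alpha v$. It follows that the potential $U(\tau)=\int|\tau-\tau'|^{-\alpha}d\mu(\tau')$ equals $J\tau$ on the support of $\mu$, with $J=(1+\alpha)^{1+\alpha}/[(2\alpha)^\alpha c_\alpha]$.

To the left of the support $U$ is convex. It is continuously differentiable at the left endpoint, where the density vanishes and has a square integrable derivative. So $U$ lies above its tangent there. With the energy $E=\int U\,d\mu=J\bar\tau$, we obtain

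$$U(\tau)\ge J\tau\quad(\tau\le1),\qquad \frac{\bar\tau^2}{2E}=I_\alpha .\tag{13}$$

Now let $L$ be a fixed multiple of $L_*$, so that $gL$ is of order $L^{-\alpha/2}\Lambda^{1/2}$. Set

$$s=L\Lambda^{-2},\qquad w=L\Lambda^{-3/4},\qquad n=\lfloor\Lambda^{1/2}\rfloor .\tag{14}$$

Then $s^{-\alpha/2}\sqrt{\ln\Lambda}=o(gL)$. By Eq. (7) and (b), up to a negligible probability the following hold throughout $|t|\le2W$.

*(F1)* The field $\eta_{\le s}+u_c+K_0s^{-\alpha/2}$ has no dual path of diameter at least $w$. The field $\eta_{\le s}+u_c-K_0s^{-\alpha/2}$ has no such open path.

*(F2)* $|\nabla\eta_{>s}|\le\Lambda s^{-1-\alpha/2}$.

### C. Upper bound on the excursions

Take $L=(1+\epsilon)L_*$. Suppose an open path starts at a site $x$ with $L\le t(x)\le W$ and reaches distance $L$ from $x$. Let $\tau_i=i/n$, and let $\mu_i$ be the mass of $(\tau_{i-1},\tau_i]$.

For each $i$, the path has a portion of diameter at least $w$ at distance $(1-\tau_i)L+O(w)$ from $x$. This portion has height at least $\tau_iL-O(w)$. By (F1), one of its sites has $\eta_{\le s}+u_c<K_0s^{-\alpha/2}$. Since that site is occupied, $\eta_{>s}\ge gL[\tau_i-o(1)]$ there.

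By (F2), the same bound holds at the nearest point $x_i$ of a fixed grid of mesh $s/\Lambda$. As $w\ll L/n$, we find

$$\sum_i\mu_i\,\eta_{>s}(x_i)\ge gL[\bar\tau-o(1)],\qquad |x_i-x_j|\ge[1-o(1)]L|\tau_i-\tau_j| .\tag{15}$$

For fixed points with these separations, (b) bounds the variance of the sum by

$$L^{-\alpha}\Big\{[1+o(1)]\sum_{i\ne j}\frac{\mu_i\mu_j}{|\tau_i-\tau_j|^{\alpha}}+K\Lambda^{2\alpha}\sum_i\mu_i^2\Big\}=L^{-\alpha}[E+o(1)].$$

Here the first sum tends to $E$ by dominated convergence. The second term vanishes because $\sum\mu_i^2\le K/n$ and $\alpha<1/4$. The probability of Eq. (15) for fixed points is therefore at most

$$\exp\{-[1-o(1)]I_\alpha g^2L^{2+\alpha}\}=Q^{-(1+\epsilon)^{2+\alpha}+o(1)} .$$

There are $Q\Lambda^{O(1)}$ choices for $x_1$ and $\Lambda^{O(1)}$ for each other point, or $Q^{1+o(1)}$ in all. So with probability tending to one there is no such path.

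The same argument, with all signs reversed, excludes a dual path that starts in $-W\le t\le-L$ and travels a distance $L$. In this case (F1) supplies a vacant site with $\eta_{\le s}+u_c\ge-K_0s^{-\alpha/2}$ next to each portion. On $\mathcal G$, the two statements confine $\partial D$ to $|t|\le L+1$.

### D. Lower bound on the excursions

Take $L=(1-\epsilon)L_*$ and $\zeta=\eta_{(s,L\Lambda]}$. By (b), with probability tending to one the remainder $\eta_{>L\Lambda}$ is $O((L\Lambda)^{-\alpha/2}\Lambda^{1/2})=o(gL)$ throughout the band.

Consider a radial segment running from height $-2L_*$ to height $L$, and the tube of radius $3w$ around it. Let $Z$ be the average of $\zeta$ over the points of the segment at heights $L\tau$, with weight $d\mu(\tau)$.

The covariance of $\zeta$ at distance $Lv$, multiplied by $L^\alpha$, is at most $v^{-\alpha}$. It converges to $v^{-\alpha}$ uniformly on compact subsets of $(0,\infty)$. Since $\mu$ has a square integrable density, it follows that, uniformly for $z$ in the tube,

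$$\langle Z^2\rangle=L^{-\alpha}[E+o(1)],\qquad\langle Z\zeta(z)\rangle=L^{-\alpha}[U(t(z)/L)+o(1)] .\tag{16}$$

Write $\zeta=Z\langle Z\zeta\rangle/\langle Z^2\rangle+\zeta'$, where $\zeta'$ is independent of $Z$. The tube is covered by $\Lambda^{O(1)}$ discs of radius $s$. By (b), with probability at least $1/2$ we have $|\zeta'|\le Ks^{-\alpha/2}\sqrt{\ln\Lambda}=o(gL)$ in the tube.

If also $Z\ge(1+\epsilon/2)gL\bar\tau$, then Eqs. (13) and (16) and the positivity of $U$ give $\zeta\ge gt+cgL$ throughout the tube. This happens with probability at least $Q^{-\chi+o(1)}$, where $\chi=(1+\epsilon/2)^2(1-\epsilon)^{2+\alpha}<1$. The field $\zeta$ has range $L\Lambda$, so there are $Q^{1-o(1)}$ independent tubes. With probability tending to one, at least one of them succeeds.

In that tube $\eta+u\ge\eta_{\le s}+u_c+K_0s^{-\alpha/2}$. By (F1), $\partial D$ cannot meet the segment. The inner end of the segment is in $D$, by the upper bound, so its outer end is too.

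For inlets, use $-\zeta$ and a segment from height $2L_*$ down to $-L$. Now (F1) keeps the city away from the segment, so the whole segment lies outside $D$. This completes the proof of Eq. (11).

## V. SIZE AND AREA OF URBAN SETTLEMENTS

### A. The surrounding towns

Let $T=\lambda^{-\beta}$ with $2/(2+\alpha)<\beta<1$. Let $d_T$ be the largest diameter of a cluster having a site at height $T$ or more. Then, in probability,

$$\frac{d_T}{d_*}\to1,\qquad d_*=\left[\frac{2\omega\ln(1/\lambda)}{c_\alpha g^2T^2}\right]^{1/\alpha},\qquad\omega=1+\beta-\frac{4(1-\beta)}{\alpha}>0 .\tag{17}$$

This extends the fixed-level law of Ref. [8] to levels tending to $u_c$.

The proof is that of Secs. IV C and IV D, with the profile $gL\tau$ replaced by the constant $gT$. We take $L=(1\pm\epsilon)d_*\ll T$, so that $gT$ is again of order $L^{-\alpha/2}\Lambda^{1/2}$, and we keep the scales (14). For $\mu$ we take the equilibrium measure of $[0,1]$, with density proportional to $[\tau(1-\tau)]^{(\alpha-1)/2}$. Its potential on $[0,1]$ and its energy both equal $1/c_\alpha$. Equation (8) excludes towns of diameter $L$ above height $T\Lambda^2$, and (F1) and (F2) hold up to twice that height.

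A town of diameter at least $L$ contains a path that starts above height $T-L$ and reaches distance $L$. The analog of Eq. (15) has probability at most

$$\exp\{-[1-o(1)]c_\alpha g^2T^2L^\alpha/2\}=\lambda^{\omega(L/d_*)^\alpha-o(1)} .$$

The number of choices of points is $(r_fT/L^2)e^{o(\Lambda)}=\lambda^{-\omega-o(1)}$. This gives the upper bound.

Conversely, for any $\epsilon'>0$ the band $T\le t\le(1+\epsilon')T$ contains $\lambda^{-\omega+o(1)}$ independent horizontal tubes of length $L$. In each one, $\zeta\ge(1+2\epsilon')gT$ with probability at least $\lambda^{\omega(1+3\epsilon')^2(L/d_*)^\alpha+o(1)}$, by the argument following Eq. (16). For $L=(1-\epsilon)d_*$ and small $\epsilon'$, some tube succeeds. By (F1) and duality it is crossed lengthwise by an open path.

### B. Shape and area of the central city

For every bounded measurable $\phi$, as $\lambda\to0$ we have the convergence in law

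$$g\,r_f^{\alpha/2}\int_0^{2\pi}\phi\,(H-\langle H\rangle)\,d\theta\ \Longrightarrow\ \mathcal N\Big(0,\iint\frac{\phi(\theta)\phi(\theta')\,d\theta\,d\theta'}{|2\sin\frac{\theta-\theta'}2|^{\alpha}}\Big).\tag{18}$$

The Fourier modes $(2\pi)^{-1}\int He^{-ik\theta}d\theta$, $k\ge0$, centered and multiplied by $gr_f^{\alpha/2}$, thus become independent Gaussians. Their variances are the Fourier coefficients of this kernel,

$$a_k=\frac{\Gamma(1-\alpha)\,\Gamma(k+\alpha/2)}{\Gamma(\alpha/2)\,\Gamma(1-\alpha/2)\,\Gamma(k+1-\alpha/2)}\sim{\rm const}\times k^{\alpha-1}.\tag{19}$$

On $\mathcal G$, the area of $D$ is $A=\pi r_f^2+r_f\int H\,d\theta+O(W^2)$. Hence

$$r_f^{\alpha/2}\,\frac{A-\langle A\rangle}{\pi r_f^2}\ \Longrightarrow\ \mathcal N\Big(0,\frac{4a_0}{\gamma^2}\Big),\qquad\gamma=gr_f=\frac{p_c\ln(1/p_c)}{\Phi'(u_c)} .\tag{20}$$

To derive these laws, set $\ell=\sigma Q^{1/4}$, $R=\sigma Q^{1/2}$ and $\Delta(\theta)=\eta_{>R}(r_fe^{i\theta})/g$. We prove that

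$$\Big\langle\Big|\int\phi\,(H-\langle H\rangle-\Delta)\,d\theta\Big|\Big\rangle\le\sigma Q^{-1/8+o(1)} .\tag{21}$$

The scale of Eq. (18) is $r_f^{-\alpha/2}/g=\sigma Q^{-\alpha/2}$, which is larger because $\alpha<1/4$. The field $\Delta$ is Gaussian, and $C_{>R}(x)$ is at most $|x|^{-\alpha}$ and equals $C(x)$ for $|x|\ge R$. Equation (18) therefore follows from Eq. (21) by dominated convergence.

The difficulty is that membership in $D$ is not local: a long strip of land beside the city might be joined to it only far away. We proceed in three steps.

*(i) Local events.* Given a site $x$ and a unit vector $\mathbf n$, let $S$ be the lattice rectangle of width $2\ell$ and height $6\ell$ centered at $x$. Its long side is parallel to the lattice axis closest to $\mathbf n$, and $\mathbf n$ points toward its top.

Call the bottom side a *source* and the top side an *exit*. The left and right sides carry signs $a$ and $a'$, and each is a source if its sign is $+$ and an exit if it is $-$. A site is *wet* if an open path in $S$ joins it to a source. Let $\mathcal E^{aa'}$ be the event that every lattice path in $S$ from $x$ to an exit contains a wet site. These events are increasing in the field and in the signs.

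Suppose that $|t(x)|\le4W$, that $\mathbf n$ is radial, and that $\mathcal G$ occurs. Then the bottom of $S$ is in $D$ and its top is outside $D$, and

$$\mathcal E^{--}\ \text{ implies }\ x\in D,\qquad x\in D\ \text{ implies }\ \mathcal E^{++}.\tag{22}$$

Indeed, if $x\notin D$, it is joined to an exit by a path outside $D$, whereas all sites wet from the bottom are in $D$. If $x\in D$, every path from $x$ to the top meets the city. Every city site in $S$ is joined to a side other than the top.

*(ii) The lateral sides do not matter.* Consider the field with a linear level,

$$f(y)=\eta_{\le R}(y)+u_c-g\tau(y),\qquad\tau(y)=\tau_0+\mathbf n\cdot(y-x),\qquad|\tau_0|\le3W .\tag{23}$$

We claim that, uniformly in $\tau_0$ and $\mathbf n$,

$$P(\mathcal E^{++}\setminus\mathcal E^{--})\le Q^{-1/8+o(1)} .\tag{24}$$

The argument is a counting bound in the spirit of Ref. [20]. By symmetry it suffices to bound $P(\mathcal E^{+a}\setminus\mathcal E^{-a})$ for each sign $a$.

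Let $s_1=\sigma\Lambda^{2/\alpha}$. By (b), $|\eta_{(s_1,R]}|\le g\sigma$ in $S$, up to a negligible probability. Place $N=Q^{1/4-o(1)}$ vertical strips of width $2\sigma$, spaced $10s_1$ apart, at distances between $\ell/4$ and $3\ell/4$ to the left of $x$.

Fix a large $M$. Split strip $j$ into an upper and a lower part, sharing one row at $\tau\approx M\sigma$, and call the upper part $V_j$. Let $h_j$ be a shift of type (c) at scale $\sigma$, exceeding $3Mg\sigma$ within $10M\sigma$ of a point of the strip with $\tau=0$. Let $\xi_j$ be the standard Gaussian coordinate of the noise in the direction of this shift. The strip is *good* if three conditions hold:

- for $\eta_{\le s_1}+u_c-g\tau+g\sigma$, no open path of diameter at least $\sigma$ meets $V_j$;
- for $\eta_{\le s_1}+u_c-g\tau-g\sigma+h_j$, an open path $\pi_j$ crosses the lower part from bottom to top;
- $|\xi_j|\le M$.

Summing Eq. (8) along the strip shows that it is good with probability at least $3/4$ if $M$ is large. The strips are independent, so at least half are good, up to a negligible probability.

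Suppose that $f\in\mathcal E^{+a}$ and that strip $j$ is good. We show that $f+h_j\in\mathcal E^{-a}$. If not, some path leads from $x$ to an exit of type $(-,a)$ without meeting a site that is wet for $f+h_j$ and these signs. This path avoids $\pi_j$. Stop it on its first visit to $V_j$ or to an exit, and in the first case continue inside $V_j$ to the top. Since $\pi_j\cup V_j$ separates $x$ from the left side, the new path ends at an exit of type $(+,a)$.

The new path therefore contains a site $y$ that an $f$-open path joins to a source of type $(+,a)$. By the first condition, that open path avoids $V_j$, so $y$ belongs to the original path. If the source is the left side, the open path must meet $\pi_j$. Otherwise the source is also of type $(-,a)$. In both cases $y$ is wet for $f+h_j$ and the signs $(-,a)$, a contradiction.

Consequently, up to a negligible term,

$$\frac N2\,P(\mathcal E^{+a}\setminus\mathcal E^{-a})\le\sum_jP(f\notin\mathcal E^{-a},\ f+h_j\in\mathcal E^{-a},\ |\xi_j|\le M).$$

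Given all coordinates except $\xi_j$, the event $\mathcal E^{-a}$ has the form $\xi_j\ge\xi^*$. The $j$th term vanishes unless $|\xi^*|\le M+\|h_j\|$. Its conditional probability is therefore at most $K\Phi'(\xi^*)$, and $\Phi'(\xi^*)$ is the conditional mean of $\xi_j\mathbf 1_{\mathcal E^{-a}}$. The $\xi_j$ are independent, so the sum is at most $K\langle\mathbf 1_{\mathcal E^{-a}}\sum_j\xi_j\rangle\le K\sqrt N$. This proves Eq. (24).

*(iii) Averaging along the perimeter.* Condition on $\eta_{>R}$. Up to a negligible probability, $|\eta_{>R}|\le\Lambda R^{-\alpha/2}$ and $|\nabla\eta_{>R}|\le\Lambda R^{-1-\alpha/2}$ for $|z|\le2r_f$. In particular $|\Delta|\le W$.

For $|\tau_0|\le2W$, let $x$ be the site nearest to the point at height $\Delta(\theta)+\tau_0$ on the ray $\theta$, and take $\mathbf n=e^{i\theta}$. In the corresponding rectangle, the true field $\eta+u$ lies between the fields (23) with offsets $\tau_0\pm\varepsilon$, where

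$$\varepsilon=K\big[1+\ell^2/r_f+\ell\Lambda(\sigma/R)^{1+\alpha/2}\big]\le\sigma Q^{-1/4+o(1)} .$$

Let $\Theta_\theta(\tau_0)$ be the probability of $\mathcal E^{--}$ for the field (23). It is nonincreasing, and depends neither on $x$ nor on $\eta_{>R}$. By Eq. (24), the conditional probabilities of $\mathcal E^{--}$ and $\mathcal E^{++}$ for the true field both lie between $\Theta_\theta(\tau_0+\varepsilon)$ and $\Theta_\theta(\tau_0-\varepsilon)+Q^{-1/8+o(1)}$.

For the true field, define

$$Y(\theta)=\int_{-2W}^{2W}\mathbf 1_{\mathcal E^{--}}\,d\tau_0-2W .$$

On $\mathcal G$, $H-\Delta$ is given by the same expression with $\mathbf 1_{x\in D}$ as integrand. Shifting the argument of $\Theta_\theta$ by $\varepsilon$ changes its integral by at most $\varepsilon$. Equation (22) then gives

$$\langle|H-\Delta-Y|\,\mathbf 1_{\mathcal G}\rangle\le K\varepsilon+WQ^{-1/8+o(1)}=\sigma Q^{-1/8+o(1)} .$$

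To the same accuracy, the conditional mean of $Y(\theta)$ is the deterministic number $\int_{-2W}^{2W}\Theta_\theta\,d\tau_0-2W$.

Finally, $|Y|\le2W$, and its values at angles more than $KR/r_f$ apart are conditionally independent. The conditional variance of $\int\phi Y\,d\theta$ is thus at most $KW^2Q^{-1/2}$. So $\int\phi\,(H-\Delta)\,d\theta$ is within $\sigma Q^{-1/8+o(1)}$ of a constant, in mean absolute value. Since $\langle\Delta\rangle=0$, this proves Eq. (21).

## VI. DYNAMICS

In Ref. [3] a city grows by lowering $\lambda$ while $\eta$ is kept fixed. Equation (21) expresses the fluctuations at each time as linear functions of this one field, so it also determines their joint law.

Let the gradient fall from $\lambda$ to $q\lambda$, with $0<q<1$ fixed, and let $A$ and $A'$ be the two areas. The critical radius grows to $r_f/q$, while $\gamma$ is unchanged. The average of $|z-z'|^{-\alpha}$ over the two critical circles is $(q/r_f)^{\alpha}F(q^2)$, where $F(x)={}_2F_1(\alpha/2,\alpha/2;1;x)$. Therefore

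$$r_f^{\alpha/2}\left[\ln\frac{A'}{A}-\ln\frac{\langle A'\rangle}{\langle A\rangle}\right]\Longrightarrow\mathcal N\Big(0,\ \frac4{\gamma^2}\big[a_0(1+q^\alpha)-2q^\alpha F(q^2)\big]\Big).\tag{25}$$

The variance is positive, because $F(q^2)<F(1)=a_0$.

Since $A/\pi r_f^2\to1$, the growth rate fluctuates on the scale $A^{-\alpha/4}$. The model thus violates Gibrat's law, under which these fluctuations would not depend on size. Rozenfeld *et al.* [21] observed a power-law decay of growth fluctuations in census data. By summing correlated local increments, they related its exponent to one quarter of a spatial correlation exponent. Equation (25) establishes such a relation for the percolation cluster itself, together with the amplitude and the limit distribution.

## VII. DISCUSSION: URBAN PLANNING

Makse *et al.* suggested forecasting urban form by extrapolating $\lambda$. Equations (18) and (25) give the random error of such a forecast within the model. Equation (11) says how wide a belt around the critical circle must be to contain the whole perimeter: its half-width exceeds the local width by a factor of order $[\ln(1/\lambda)]^{1/(2+\alpha)}$. The spectrum (19) offers a way of estimating $\alpha$ from the outline of a city. All the limit amplitudes depend on the lattice only through $p_c$.

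The restriction on $\alpha$ is a real limitation. The constant $\alpha_0$ comes from universal crossing bounds, and we have not evaluated it, so we do not claim that it covers the values simulated in Ref. [3]. The condition $\alpha<2\kappa$ is used only to prove Eq. (7). All the results hold for any $\alpha<1/4$ at which that estimate holds. We expect Eqs. (11) and (18) to remain valid for all $\alpha<1$, but have not proved this. We also do not determine the fractal dimension of the perimeter or the exponent of the town area distribution.
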